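\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Pos}{\mathrm{Pos}}

\begin{document}

\title[The least degree of a prime representing polynomial]
{The least degree of a prime representing polynomial is four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a polynomial of degree four whose positive values at
nonnegative integers are exactly the prime numbers, and we prove that no
polynomial of smaller degree has this property. This answers a question
left open in 1976 by Jones, Sato, Wada and Wiens, who reached degree five.
More generally, every recursively enumerable set of positive integers is
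the set of positive values of a quartic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\N:=\{0,1,2,\ldots\}$, and for $P\in\Z[x_1,\ldots,x_n]$ let
\[
\Pos(P):=\{\,P(x)\::\:x\in\N^n,\ P(x)>0\,\}.
\]
We say that $P$ \emph{represents} the set $\Pos(P)$. The \emph{degree}
$\delta(S)$ of a set $S$ of positive integers is the least total degree of a
polynomial, in any number of variables, that represents $S$.

A represented set is recursively enumerable. The converse follows from the
solution of Hilbert's tenth problem \cite{DPR,MAT70}. Combined with devices
of Skolem \cite{SKOLEM} and Putnam \cite{PUTNAM}, it comes with a uniform
bound.

\begin{thm}[Davis, Putnam, Robinson, Matiyasevich]\label{thm:five}
Every recursively enumerable set $S$ of positive integers has
$\delta(S)\leq5$.
\end{thm}

The best known instance is the set of primes. Jones, Sato, Wada and Wiens
\cite{JSWW} wrote down a polynomial of degree $25$ in $26$ variables that
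represents the primes, and noted that degree $5$ can be reached with $42$
variables. They asked for the smallest possible degree, and left open
whether it is less than $5$. Our main result answers this question.

\begin{thm}\label{thm:main}
The set of prime numbers is represented by an explicit polynomial of degree
$4$ in $60$ variables. It is not represented by any polynomial of degree at
most $3$, in any number of variables.
\end{thm}

Each half of Theorem \ref{thm:main} comes from a general statement. The
first lowers the bound in Theorem \ref{thm:five} to its best possible value.

\begin{thm}\label{thm:quartic}
There is an absolute constant $n_0$ such that every recursively enumerable
set of positive integers is represented by a polynomial of degree $4$ in
$n_0$ variables. The polynomial can be computed from an index of the set.
\end{thm}

The second restricts the sets of smaller degree.

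\begin{thm}\label{thm:cubic}
Let $P\in\Z[x_1,\ldots,x_n]$ have degree at most $3$, and suppose that
$\Pos(P)$ is infinite.
\begin{enumerate}
\item There is a nonconstant $g\in\Z[T]$ with $\deg g\leq\deg P$ such that,
for every $j\in\Z$ and every integer $q\geq1$, infinitely many elements of
$\Pos(P)$ are congruent to $g(j)$ modulo $q$.
\item There is $c>0$ such that
$|\Pos(P)\cap[1,X]|\geq cX^{1/(3n+3)}$ for all large $X$.
\end{enumerate}
\end{thm}

These theorems also determine the degrees of other familiar sets. The
squarefree numbers, the powers of two, the Fibonacci numbers and the Markoff
numbers all have degree $4$, and the $k$-th powers have degree $\min(k,4)$
(Corollary \ref{cor:examples}). For comparison, the two variable polynomial
of Jones \cite{JONES} for the Fibonacci numbers has degree $5$.

The number $5$ in Theorem \ref{thm:five} arises as follows. Skolem's
substitutions express the condition $\tau\in S$ by quadratic equations
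$Q_i=0$, and Putnam's polynomial is then $\tau(1-\sum Q_i^2)$. The quartic
$\tau-\sum Q_i^2$ does not represent $S$ in general, since it is also
positive at approximate solutions. We enlarge the system, keeping it
quadratic, until every integer point with $\sum Q_i^2<\tau$ is an exact
solution.

The lower bound starts from recent work in integer optimization. Del Pia
\cite{DP} proved that a cubic which is unbounded on the integer points of a
rational polyhedron is unbounded along a ray with an integer base point,
and on the integer points arbitrarily near such a ray. He also showed that
the cubic can be bounded on the integer points of every single ray. So one
cannot simply restrict to a line and quote the classical fact that a
nonconstant polynomial in one variable is not always prime. We deduce
Theorem \ref{thm:cubic} from Del Pia's ray theorem and Diophantine
approximation along the ray. Pal and Venkatesan \cite{PV}, who studied
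nonexistence in two variables for certain linear recurrences, remarked on
the lack of lower bounds of this kind.

A separate question in \cite{JSWW} concerns the least number of variables,
with no restriction on the degree. Matiyasevich \cite{MAT81} obtained $10$
variables, and Sun \cite{SUN} recently obtained $9$. We make no claim that
$60$ is the least number of variables in degree $4$.

\section{Quadratic systems}

Let $\mathcal W_0,\mathcal W_1,\ldots$ be a standard numbering of the
recursively enumerable subsets of $\N$. We use the solution of Hilbert's
tenth problem in the following form; see \cite{DAVIS} for a complete proof.

\begin{thm}[{\cite{DPR,MAT70}}]\label{thm:dprm}
There is $F\in\Z[e,k,w_1,\ldots,w_m]$ such that for all $e,k\in\N$,
\[
k\in\mathcal W_e\iff F(e,k,w)=0\ \text{ for some }w\in\N^m.
\]
\end{thm}

An \emph{affine form} is a polynomial of degree at most $1$ with integer
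coefficients. It is \emph{nonnegative} if all its coefficients, including the
constant term, lie in $\N$.

A \emph{quadratic system} in the variables $x=(x_1,\ldots,x_\nu)$ consists of
polynomials $Q_1,\ldots,Q_s\in\Z[x]$ of degree at most $2$ and a nonnegative
affine form $\tau$, called the \emph{output}. A \emph{solution} is a point
$x\in\N^\nu$ where all the $Q_i$ vanish. The system \emph{defines} the set of
positive values of $\tau$ at solutions.

\begin{lem}[Skolem]\label{lem:skolem}
Let $f\in\Z[k,w_1,\ldots,w_m]$ have degree at most $D$, where $D\geq1$. One
can compute a quadratic system with output $k$ whose solutions project
bijectively onto the zeros of $f$ in $\N^{m+1}$. The number of its variables
depends only on $m$ and $D$.
\end{lem}

\begin{proof}
Take a variable $z_\mu$ for each monomial $\mu$ in $k,w_1,\ldots,w_m$ of
degree between $1$ and $D$, where $z_\mu=\mu$ if $\mu$ has degree $1$. For
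each $\mu$ of degree at least $2$, choose a factorization $\mu=\mu'\mu''$ into
nonconstant monomials and impose $z_\mu=z_{\mu'}z_{\mu''}$. Finally impose
$f=0$, written as an affine equation in the $z_\mu$.
\end{proof}

The next notion keeps track of the number of variables that we will add. A
\emph{cover} of a quadratic system is a list $\phi_1,\ldots,\phi_r$ of
nonnegative affine forms such that every $Q_i$ can be written as
\begin{equation}\label{eq:cover}
Q_i=M_i+\tau M_{i0}+\sum_{j=1}^r\phi_jM_{ij}
\end{equation}
with affine forms $M_i$ and $M_{ij}$. For example, $x_1,\ldots,x_\nu$ is
always a cover.

\section{Rigidity of the twisted cubic}

Let
\[
\Delta_1:=\sigma-\tau^2,\qquad
\Delta_2:=\rho-\tau\sigma,\qquad
\Delta_3:=\tau\rho-\sigma^2
\]
be the $2\times2$ minors of the matrix
\[
\begin{pmatrix}1&\tau&\sigma\\ \tau&\sigma&\rho\end{pmatrix}.
\]
The first two already cut out the twisted cubic $(\tau,\tau^2,\tau^3)$. The
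purpose of the third is to exclude approximate integer solutions.

\begin{lem}\label{lem:gap}
If $\tau,\sigma,\rho\in\Z$ and $\Delta_1^2+\Delta_2^2+\Delta_3^2<\tau$, then
$\sigma=\tau^2$ and $\rho=\tau^3$.
\end{lem}

\begin{proof}
The hypothesis forces $\tau\geq1$. Substituting $\sigma=\tau^2+\Delta_1$ in the
identity $\Delta_3=\tau\Delta_2-\sigma\Delta_1$ gives
\[
\tau^2\Delta_1=\tau\Delta_2-\Delta_3-\Delta_1^2.
\]
Since $|\Delta_i|\leq\Delta_i^2$ for integers,
\[
\tau^2|\Delta_1|\leq\tau(\Delta_1^2+\Delta_2^2+\Delta_3^2)<\tau^2.
\]
Hence $\Delta_1=0$. Now $\Delta_3=\tau\Delta_2$ and $|\Delta_3|<\tau$, so
$\Delta_2=0$.
\end{proof}

Once $\sigma=\tau^2$ is known exactly, the other equations can be rewritten
so that their errors are multiples of $\tau$. Given a quadratic system with
a cover and expressions (\ref{eq:cover}), introduce new variables
$\sigma,\rho,\eta_1,\ldots,\eta_r$ and put
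\begin{equation}\label{eq:quartic}
\begin{aligned}
P:=\tau&-\Delta_1^2-\Delta_2^2-\Delta_3^2
 -\sum_{j=1}^r(\tau\eta_j-\sigma\phi_j)^2\\
&-\sum_{i=1}^s\Big(\tau M_i+\sigma M_{i0}+\sum_{j=1}^r\eta_jM_{ij}\Big)^2 .
\end{aligned}
\end{equation}
Every squared expression has degree at most $2$, and $\Delta_3$ has degree
exactly $2$. Therefore $P$ has degree $4$.

\begin{prop}\label{prop:quartic}
At an integer point, $P>0$ if and only if $\tau>0$ and
\begin{equation}\label{eq:exact}
\sigma=\tau^2,\quad\rho=\tau^3,\quad
\eta_j=\tau\phi_j\ \ (1\leq j\leq r),\quad Q_i=0\ \ (1\leq i\leq s).
\end{equation}
In that case $P=\tau$. Consequently $P$ represents the set defined by the
quadratic system.
\end{prop}

\begin{proof}
Suppose $P>0$. Then the squares in (\ref{eq:quartic}) have sum less than
$\tau$. In particular $\tau\geq1$, and each squared expression is an integer
of absolute value less than $\tau$. Lemma \ref{lem:gap} gives
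$\sigma=\tau^2$ and $\rho=\tau^3$. Hence
\[
\tau\eta_j-\sigma\phi_j=\tau(\eta_j-\tau\phi_j)
\]
is a multiple of $\tau$, so it vanishes and $\eta_j=\tau\phi_j$. By
(\ref{eq:cover}) we now have
\[
\tau M_i+\sigma M_{i0}+\sum_{j=1}^r\eta_jM_{ij}=\tau Q_i.
\]
This is again a multiple of $\tau$, so $Q_i=0$.

Conversely, (\ref{eq:exact}) makes every square vanish, and then $P=\tau$.
Since $\tau$ and the $\phi_j$ are nonnegative forms, each solution
$x\in\N^\nu$ extends to exactly one point of $\N^{\nu+r+2}$ satisfying
(\ref{eq:exact}). This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
For a given index $e$, apply Lemma \ref{lem:skolem} to $F(e,\cdot,\cdot)$, with
$F$ as in Theorem \ref{thm:dprm} and $D=\deg F$. We obtain a quadratic system
that defines $\mathcal W_e-\{0\}$, in a number $\nu$ of variables that does
not depend on $e$. Take the variables themselves as a cover. By
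Proposition \ref{prop:quartic}, the resulting quartic $P_e$ in
$n_0:=2\nu+2$ variables represents $\mathcal W_e-\{0\}$. Each step is
effective.
\end{proof}

Here is a small example. The \emph{Markoff numbers} are the entries of the
positive integer solutions of $x^2+y^2+\tau^2=3xy\tau$. Writing $w$ for the
other root of this quadratic in $\tau$, we see that they are defined by the
system
\[
x^2+y^2=\tau w,\qquad\tau+w=3xy,
\]
which has the cover $x,y$. So they are represented by
\begin{align*}
\tau&-(\sigma-\tau^2)^2-(\rho-\tau\sigma)^2-(\tau\rho-\sigma^2)^2
-(\tau\eta_1-\sigma x)^2-(\tau\eta_2-\sigma y)^2\\
&-(x\eta_1+y\eta_2-\sigma w)^2-(\tau^2+\tau w-3y\eta_1)^2 .
\end{align*}

Neither Lemma \ref{lem:skolem} nor Proposition \ref{prop:quartic} changes the
number of witnesses. If one starts from the single-fold representations of
the recent preprints \cite{OPENAI,CO}, the quartic therefore takes each of
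its positive values exactly once. The corresponding polynomial in
\cite[Section 9.1]{CO} comes from Putnam's device, with degree bound five.

Ari, Del Pia and Hildebrand \cite[Theorem 1.2]{ADH} showed that, in any
fixed dimension, one can decide in polynomial time whether a cubic is
unbounded on the integer points of a rational polyhedron. The situation in
the next degree is very different.

\begin{cor}
The problem of deciding whether a quartic in $\Z[x_1,\ldots,x_{n_0}]$ is
unbounded above on $\N^{n_0}$ is $\Pi^0_2$-complete.
\end{cor}

\begin{proof}
The problem is $\Pi^0_2$ by its definition. The polynomial $P_e$ is unbounded
above if and only if $\mathcal W_e$ is infinite, and the set of such $e$ is
$\Pi^0_2$-complete \cite[Chapter IV]{SOARE}.
\end{proof}

\section{The positive values of a cubic}

In this section $P\in\Z[x_1,\ldots,x_n]$ has degree at most $3$, and $C$ is
its homogeneous part of degree $3$, which may be zero. We write $|\cdot|$ for
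the Euclidean norm, and $e\geq0$ if all coordinates of $e\in\R^n$ are
nonnegative. The letter $K$ denotes a positive constant that may change from
one occurrence to the next.

For $e\in\R^n$ put $q_e:=\partial_eP$ and $\ell_e:=\frac12\partial_e^2P$, where
$\partial_e$ is the derivative in the direction $e$. These polynomials have
degrees at most $2$ and $1$, and
\begin{equation}\label{eq:taylor}
P(z+\lambda e)=P(z)+\lambda q_e(z)+\lambda^2\ell_e(z)+\lambda^3C(e).
\end{equation}
Let $q_e^*$ be the homogeneous part of degree $2$ of $q_e$, and $\ell_e^*$ the
homogeneous part of degree $1$ of $\ell_e$. The terms of (\ref{eq:taylor}) of
degree $3$ in $(z,\lambda)$ give
\begin{equation}\label{eq:taylor-top}
C(z+\lambda e)=C(z)+\lambda q_e^*(z)+\lambda^2\ell_e^*(z)+\lambda^3C(e).
\end{equation}

\begin{thm}[{Del Pia \cite[Proposition 4]{DP}}]\label{thm:ray}
If $P$ is unbounded above on $\N^n$, then there are $y\in\N^n$ and a real
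vector $d\geq0$ such that $P(y+\lambda d)\to+\infty$ as $\lambda\to+\infty$.
\end{thm}

Del Pia proves this for all rational polyhedra. To keep the paper
self-contained we give a short proof for the orthant. It follows his plan
of pushing a sequence of points onto smaller and smaller faces along its
limit directions.

Call $P$ \emph{tame} if there is no pair $(y,d)$ as in Theorem \ref{thm:ray},
and let $\Omega:=[1,\infty)^n$. By (\ref{eq:taylor}), a tame $P$ has the
following properties for every $e\geq0$.
\begin{description}
\item[A] $C(e)\leq0$. In particular $P(z)\leq K|z|^2$ on $\Omega$.
\item[B] If $C(e)=0$, then $\ell_e\leq0$ on $\N^n$. Hence all coefficients of
$\ell_e$, including the constant term, are $\leq0$.
\item[C] If $\ell_e$ is the zero polynomial, then $q_e\leq0$ on $\N^n$.
\end{description}
For \textbf{C}, note that $\partial_e\ell_e=3C(e)$.

For $z\in\Omega$ and nonzero $e\geq0$, define the \emph{move}
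\[
\pi_e(z):=z-\lambda(z,e)\,e,\qquad
\lambda(z,e):=\min_{i\,:\,e_i>0}\frac{z_i-1}{e_i}.
\]
Then $\pi_e(z)\in\Omega$, and $\pi_e(z)_i=1$ for some $i$ with $e_i>0$. Say
that a sequence $z_m\in\Omega$ \emph{escapes in the direction} $e$ if
$|z_m|\to\infty$ and $z_m/|z_m|\to e$. For such a sequence,
\begin{equation}\label{eq:shrink}
\frac{\lambda(z_m,e)}{|z_m|}\to1,\qquad
\frac{|\pi_e(z_m)|}{|z_m|}\to0.
\end{equation}

\begin{lem}\label{lem:flat}
Let $P$ be tame. If $z_m\in\Omega$ escapes in the direction $e$, and
$P(z_m)\geq0$ for all large $m$, then $\partial_e^2P$ is the zero polynomial.
\end{lem}

\begin{proof}
We have $C(e)=\lim P(z_m)/|z_m|^3\geq0$, so $C(e)=0$ by \textbf{A}. Suppose
that $\ell_e$ is not the zero polynomial, and let $I$ be the set, possibly
empty, of indices of the variables that occur in it. By \textbf{B} there is
$c>0$ with
\begin{equation}\label{eq:ell}
-\ell_e(r)\geq c\Big(1+\sum_{i\in I}r_i\Big),\qquad r\in\Omega.
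\end{equation}

Given $r\in\Omega$, let $r'$ be obtained by replacing the coordinates in $I$
by zero. Then $\ell_e^*(r')=0$. By (\ref{eq:taylor-top}) and \textbf{A} we have
$C(r')+\lambda q_e^*(r')\leq0$ for all $\lambda\geq0$, so $q_e^*(r')\leq0$.
Therefore $q_e^*(r)\leq K|r|\sum_{i\in I}r_i$. Adding the terms of lower
degree and using (\ref{eq:ell}), we get
\[
q_e(r)\leq K|r|\,|\ell_e(r)|,\qquad r\in\Omega.
\]
Also $P(r)\leq K|r|^2|\ell_e(r)|$ on $\Omega$, by \textbf{A} and (\ref{eq:ell}).

Now write $z_m=r_m+\lambda_me$ with $r_m:=\pi_e(z_m)$. By (\ref{eq:taylor}),
\[
P(z_m)\leq|\ell_e(r_m)|\big(K|r_m|^2+K\lambda_m|r_m|-\lambda_m^2\big).
\]
By (\ref{eq:shrink}) we have $|r_m|=o(\lambda_m)$. So the right side is
negative for large $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ray}]
Choose $x_m\in\N^n$ with $P(x_m)\to+\infty$. After passing to a subsequence,
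each coordinate of $x_m$ is either always zero or never zero. Set the
variables of the first kind equal to zero; a pair $(y,d)$ for the resulting
polynomial gives one for $P$. We may thus assume $x_m\in\N^n\cap\Omega$.

Suppose that $P$ is tame. Passing to subsequences, we construct for
$k=0,1,2,\ldots$ vectors $e_1,\ldots,e_k\geq0$ and points
\[
z_m=x_m-\sum_{i=1}^k\mu_{i,m}e_i\in\Omega
\]
with the following properties.
\begin{enumerate}
\item[(i)] $\partial_{e_i}\partial_{e_j}P$ is the zero polynomial for all
$i,j\leq k$.
\item[(ii)] $\mu_{i,m}/|z_m|\to+\infty$ for each $i\leq k$.
\item[(iii)] There are $k$ coordinates that equal $1$ in every $z_m$.
\end{enumerate}
For $k>n$ property (iii) is absurd, so this will prove the theorem. For $k=0$
take $z_m=x_m$.

Assume that stage $k$ has been reached. By (i), $P$ is affine on every
translate of the span of $e_1,\ldots,e_k$. Since $x_m$ is an integer point,
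\textbf{C} gives
\begin{equation}\label{eq:monotone}
P\Big(x_m-\sum_{i=1}^ka_ie_i\Big)=P(x_m)-\sum_{i=1}^ka_iq_{e_i}(x_m)
\geq P(x_m)
\end{equation}
for all real $a_1,\ldots,a_k\geq0$. Hence $P(z_m)\to+\infty$, and so
$|z_m|\to\infty$. Along a subsequence, $z_m$ escapes in some direction
$e\geq0$. By Lemma \ref{lem:flat}, $\partial_e^2P=0$.

Fix $i\leq k$. The points $z_m+|z_m|e_i\in\Omega$ escape in the direction
$(e+e_i)/|e+e_i|$. By (ii), inequality (\ref{eq:monotone}) applies to them
for large $m$. So Lemma \ref{lem:flat} also gives $\partial_{e+e_i}^2P=0$, and
therefore $\partial_e\partial_{e_i}P=0$. Thus (i) holds at stage $k+1$ with
$e_{k+1}:=e$.

Put $\mu_{k+1,m}:=\lambda(z_m,e)$ and replace $z_m$ by $\pi_e(z_m)$. Then (ii)
follows from (\ref{eq:shrink}). The vector $e$ vanishes in the $k$
coordinates of (iii), so the move leaves them equal to $1$. It makes one
further coordinate equal to $1$, and along a subsequence this is always the
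same coordinate. This completes stage $k+1$.
\end{proof}

The direction $d$ may be irrational, so we need to control $P$ near the ray.
The next lemma is a form of \cite[Proposition 5]{DP} with a uniform
estimate. For $d\in\R^n$, let $V_d$ be the smallest subspace of $\R^n$ that is
defined over $\Q$ and contains $d$. Let $\Gamma_d:=V_d\cap\Z^n$, a lattice in
$V_d$.

\begin{lem}\label{lem:tube}
Suppose that $\Pos(P)$ is infinite. There are $y\in\N^n$, a nonzero $d\geq0$,
and $\epsilon,c,\lambda_0>0$ with the following property. If
$\lambda\geq\lambda_0$, $\gamma\in\Gamma_d$ and
$|\gamma-\lambda d|\leq\epsilon$, then $\gamma\in\N^n$ and
\[
P(y+\gamma)\geq c\lambda>\max(0,P(y)).
\]
\end{lem}

\begin{proof}
We first find $y,d,\epsilon,c$ such that, for all sufficiently large
$\lambda$,
\begin{equation}\label{eq:tube}
P(y+w+\lambda d)\geq c\lambda
\quad\text{for all }w\in V_d\text{ with }|w|\leq\epsilon.
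\end{equation}
If $C(d)>0$ for some $d\geq0$, this follows from (\ref{eq:taylor}) with $y=0$.

Otherwise take $(y,d)$ from Theorem \ref{thm:ray}. Then $d\neq0$ and
$C(d)=0$. Let $J:=\{i:d_i>0\}$. The coordinate subspace $\R^J$ contains $V_d$,
and the restriction of $C$ to $\R^J$ has a local maximum at $d$. Hence, by
(\ref{eq:taylor-top}),
\[
\ell_d^*(w)=(\partial_wC)(d)=0,\qquad w\in V_d.
\]
For $w\in V_d$, formula (\ref{eq:taylor}) now reads
\[
P(y+w+\lambda d)=P(y+w)+\lambda q_d(y+w)+\lambda^2\ell_d(y).
\]
This tends to $+\infty$ when $w=0$. So either $\ell_d(y)>0$, or $\ell_d(y)=0$
and $q_d(y)>0$. In both cases (\ref{eq:tube}) follows by continuity.

Apply (\ref{eq:tube}) with $w=\gamma-\lambda d$. If $d_i=0$, then $\gamma_i=0$
because $\gamma\in V_d$. If $d_i>0$, then $\gamma_i\geq\lambda d_i-\epsilon$. So
all the assertions hold once $\lambda_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
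Take the data of Lemma \ref{lem:tube}.

(1) The polynomial $P$ is not constant on $y+V_d$, by (\ref{eq:tube}), and
$\Gamma_d$ is Zariski dense in $V_d$. So there is $h\in\Gamma_d$ with
$P(y+h)\neq P(y)$. Then
\[
g(T):=P(y+Th)\in\Z[T]
\]
is nonconstant and $\deg g\leq\deg P$.

Fix $j$ and $q$. By the minimality of $V_d$, the coordinates of $d$ in a
basis of $\Gamma_d$ are linearly independent over $\Q$. Kronecker's theorem
shows that $\{\lambda d:\lambda\geq\Lambda\}$ is dense in the torus
$V_d/q\Gamma_d$ for every $\Lambda$. Hence there are arbitrarily large $\lambda$
for which some $\gamma\in jh+q\Gamma_d$ satisfies
$|\gamma-\lambda d|\leq\epsilon$. By Lemma \ref{lem:tube}, the corresponding
numbers $P(y+\gamma)$ lie in $\Pos(P)$ and are unbounded. They satisfy
\[
P(y+\gamma)\equiv P(y+jh)=g(j)\pmod q.
\]

(2) Apply Dirichlet's theorem on simultaneous approximation to the
coordinates of $\lambda_0d$ in a basis of $\Gamma_d$. For every integer $N\geq1$
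it gives an integer $1\leq a\leq KN^n$ and $\gamma\in\Gamma_d$ with
\[
|\gamma-a\lambda_0d|\leq\epsilon/N.
\]
Lemma \ref{lem:tube} applies to $j\gamma$ for $1\leq j\leq N$. So the numbers
$P(y+j\gamma)$, $1\leq j\leq N$, belong to $\Pos(P)$ and exceed $P(y)$. In
particular $P(y+j\gamma)$ is a nonconstant polynomial in $j$, of degree at most
$3$, and at least $N/3$ of these numbers are distinct. All of them are at
most $KN^{3n+3}$. For large $X$, choose the largest $N$ with $KN^{3n+3}\leq X$.
\end{proof}

\begin{cor}\label{cor:examples}
Let $S$ be an infinite recursively enumerable set of positive integers.
\begin{enumerate}
\item If all elements of $S$ are squarefree, then $\delta(S)=4$.
\item If $|S\cap[1,X]|=X^{o(1)}$, then $\delta(S)=4$.
\item If $S$ is the set of all positive $k$-th powers, then
$\delta(S)=\min(k,4)$.
\end{enumerate}
\end{cor}

\begin{proof}
The upper bounds come from Theorem \ref{thm:quartic} and the polynomial $x^k$.
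Suppose that $P$ represents $S$ and $\deg P\leq3$, and let $g$ be as in Theorem
\ref{thm:cubic}.

(1) Let $g_1\in\Z[T]$ be a nonconstant irreducible factor of $g$. Infinitely
many primes divide some value of $g_1$. Choose such a prime $p$ that does not
divide the resultant of $g_1$ and $g_1'$. Hensel's lemma gives $j$ with
$p^2\mid g(j)$. Then $S$ contains a multiple of $p^2$, a contradiction.

(2) This contradicts Theorem \ref{thm:cubic}(2).

(3) Let $p\equiv1\pmod k$ be a large prime. The polynomial $g$ takes at least
$p/\deg g$ values modulo $p$, and each of them is a $k$-th power modulo $p$.
Thus $p/\deg g\leq1+(p-1)/k$. Letting $p\to\infty$ gives
$k\leq\deg g\leq\deg P$.
\end{proof}

Part (2) applies to the powers of two and to the Fibonacci numbers. It also
applies to the Markoff numbers, of which there are $O((\log X)^2)$ up to $X$
by Zagier \cite{ZAGIER}.

\section{Proof of Theorem \ref{thm:main}}

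Theorem \ref{thm:quartic} already gives a quartic that represents the primes.
To make it explicit we use the following description of the primes. In
Theorem \ref{thm:jsww} and in Steps 1 and 2, the letters $a,b,\ldots,z$ denote
its $26$ variables.

\begin{thm}[{Jones, Sato, Wada, Wiens \cite[Theorem 1]{JSWW}}]\label{thm:jsww}
For $k\in\N$, the number $k+2$ is prime if and only if the following equations
have a solution in $\N$ in the other $25$ letters:
{\allowdisplaybreaks
\begin{align*}
e&=2n+p+q+z,\\
y&=n+l+v,\\
q&=wz+h+j,\\
z&=(gk+2g+k+1)(h+j)+h,\\
f^2&=16(k+1)^3(k+2)(n+1)^2+1,\\
o^2&=e^3(e+2)(a+1)^2+1,\\
x^2&=(a^2-1)y^2+1,\\
u^2&=16r^2y^4(a^2-1)+1,\\
m^2&=(a^2-1)l^2+1,\\
l&=ai+k+1-i,\\
(x+cu)^2&=\big((a+u^2(u^2-a))^2-1\big)(n+4dy)^2+1,\\
m&=p+l(a-n-1)+b(2an+2a-n^2-2n-2),\\
x&=q+y(a-p-1)+s(2ap+2a-p^2-2p-2),\\
pm&=z+pl(a-p)+t(2ap-p^2-1).
\end{align*}}
\end{thm}

\textbf{Step 1.} We pass to a quadratic system with output $\tau:=k+2$.
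Regard $e$ and $y$ as abbreviations for the nonnegative forms $2n+p+q+z$ and
$n+l+v$. This leaves $24$ variables. Add $18$ more, subject to the equations
\begin{equation}\label{eq:aux}
\begin{aligned}
G&=\tau g, & N_1&=(\tau-1)(n+1), & N_2&=(\tau-1)N_1,\\
E_1&=(a+1)e, & E_2&=eE_1, & Y&=ay,\\
R_1&=yr, & R_2&=yR_1, & R_3&=aR_2,\\
L&=al, & U&=u^2, & Z&=x+cu,\\
D_1&=n+4dy, & D_2&=UD_1, & W&=aD_1+(U-a)D_2,\\
B&=(n+1)b, & H&=(p+1)s, & J&=p(l+t).
\end{aligned}
\end{equation}
Given (\ref{eq:aux}), the last twelve equations of Theorem \ref{thm:jsww} are
equivalent, in the same order, to
\begin{equation}\label{eq:twelve}
\begin{aligned}
q&=wz+h+j,\\
z&=(h+j)(G+k+1)+h,\\
0&=(4N_2+f)(4N_2-f)+16N_1N_2+1,\\
0&=(E_2+o)(E_2-o)+2E_1E_2+1,\\
0&=(Y+x)(Y-x)-y^2+1,\\
0&=16(R_3+R_2)(R_3-R_2)-u^2+1,\\
0&=(L+m)(L-m)-l^2+1,\\
l&=ai+k+1-i,\\
0&=(W+Z)(W-Z)-D_1^2+1,\\
m&=p+L-(n+1)l+(2a-n-1)B-b,\\
x&=q+Y-(p+1)y+(2a-p-1)H-s,\\
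pm&=z+(2a-p)J-pL-t.
\end{aligned}
\end{equation}

We must check that (\ref{eq:aux}) assigns nonnegative values to the new
variables at every solution of the equations in Theorem \ref{thm:jsww}. This
is clear except for
\[
W=\big(a+u^2(u^2-a)\big)D_1.
\]
We use $u^2=16r^2y^4(a^2-1)+1$. If $a\geq2$ and $ry\geq1$, then $u^2>a$, so
$W\geq0$. Otherwise $16r^2y^4(a^2-1)$ is either $0$ or at most $-16$. The
latter is impossible, so $u^2=1$ and $W=D_1\geq0$.

Thus (\ref{eq:aux}) and (\ref{eq:twelve}) form a quadratic system in $42$
variables that defines the set of primes.

\textbf{Step 2.} Consider the $18$ nonnegative affine forms
\begin{gather*}
a,\quad l,\quad n,\quad p,\quad u,\quad y,\quad z,\quad h+j,\quad
N_1,\quad E_1,\quad D_1,\quad U,\\
4N_2+f,\quad E_2+o,\quad Y+x,\quad R_3+R_2,\quad L+m,\quad W+Z.
\end{gather*}
In every product of two nonconstant forms written in (\ref{eq:aux}) or
(\ref{eq:twelve}), one of the factors is an integer linear combination of $1$,
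$\tau$ and these forms. So they are a cover, and expanding that factor gives
expressions (\ref{eq:cover}). By Proposition \ref{prop:quartic}, formula
(\ref{eq:quartic}) is then a quartic in $42+18+2=62$ variables that
represents the primes.

Two variables can be saved. At every solution,
\[
\tau n=N_1+n-k-1,\qquad\tau N_1=N_1+N_2.
\]
Substitute the right sides for the two variables $\eta_j$ that belong to the
forms $n$ and $N_1$. The result is a quartic in $60$ variables. It takes no new
positive values, because the criterion of Proposition \ref{prop:quartic} holds
at all integer points. It loses none, because the substitution agrees with
(\ref{eq:exact}) at every solution. This proves the first assertion of Theorem
\ref{thm:main}.

\textbf{Step 3.} Suppose that a polynomial of degree at most $3$ represents
the primes, and let $g\in\Z[T]$ be given by Theorem \ref{thm:cubic}(1). Since
$g$ is nonconstant, there is $j\in\Z$ with $q:=|g(j)|\geq2$. Then infinitely
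many primes are divisible by $q$, which is absurd. This proves the second
assertion. \qed

\medskip
The least degree is still four if the variables range over $\Z$. For the
upper bound, add equations expressing each variable of the quadratic system
as a sum of four squares of new variables, and apply Proposition
\ref{prop:quartic}. For the lower bound, one of the finitely many orthants of
$\Z^n$ would contribute infinitely many primes and no other positive values,
and Step 3 applies to it after changing the signs of some variables.

\end{document}
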